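\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\BFP}{\mathbf{P}}

\title{\vspace{-0.7cm}A short proof of the blow-up lemma for\\ degenerate graphs of small bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lee's almost spanning blow-up lemma for degenerate graphs of small bandwidth. The embedding is greedy, and follows a sequence of complete multipartite subgraphs of the host graph that are found by uniform sampling. The argument also slightly improves Lee's general bound on the bandwidth.
\end{abstract}

\section{Introduction} \label{sec:intro}

A graph $H$ \emph{embeds} into a graph $G$ if some injection from $V(H)$ to $V(G)$ sends edges to edges. When $H$ is nearly as large as $G$, the standard tool for finding such a map is the blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KoSaSz}. Roughly, it says that regular pairs of large minimum degree contain the same bounded degree graphs as complete bipartite graphs do. It is a main ingredient of the bandwidth theorem of B\"ottcher, Schacht, and Taraz \cite{BoScTa}, and B\"ottcher, Kohayakawa, Taraz, and W\"urfl \cite{BoKoTaWu} extended it to arrangeable graphs of moderately large maximum degree.

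A weaker notion of sparseness comes from Ramsey theory. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Burr and Erd\H{o}s \cite{BuEr} conjectured that for fixed $d$ these graphs have linear Ramsey numbers. Kostochka and Sudakov \cite{KoSu} and Fox and Sudakov \cite{FoSu09, FoSu09-2} obtained nearly linear bounds by dependent random choice, and Lee \cite{Lee17} proved the conjecture. Recently, Dragani\'c and Sudakov \cite{DrSu} and Chen and Lin \cite{ChLi} used random cliques to obtain much better constants, for bounded degree graphs and for degenerate graphs respectively. All these results need a host graph that is many times larger than $H$.

\medskip

In \cite{Lee15}, Lee showed that a degenerate graph of small bandwidth can be embedded with almost no room to spare. Here $H$ has \emph{bandwidth} at most $\beta$ if its vertices can be numbered $1, \ldots, |V(H)|$ so that the numbers of adjacent vertices differ by at most $\beta$. An $r$-partite graph with parts $(V_i)_{i \in [r]}$ is \emph{$(\varepsilon,\delta)$-dense} if $e(X,Y) \ge \delta|X||Y|$ whenever $i \ne j$, $X \subseteq V_i$, $Y \subseteq V_j$, $|X| \ge \varepsilon|V_i|$, and $|Y| \ge \varepsilon|V_j|$.

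\begin{thm}[Lee {\cite[Theorem 1.1]{Lee15}}] \label{thm:main}
Let $r, d$ be positive integers, let $\varepsilon, \varepsilon', \delta > 0$ satisfy $\varepsilon \le (\frac{\delta}{2})^{2r}$, and let $n$ be sufficiently large in terms of these parameters. Then every $(\varepsilon^2,\delta)$-dense $r$-partite graph with parts of size $n$ contains every $d$-degenerate $r$-partite graph that has parts of size at most $(1-\varepsilon)n$ and bandwidth at most $n^{1-\varepsilon'}$.
\end{thm}

Note that $\varepsilon$ is not required to be small in terms of $d$. The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{thm:main}. We prove it in the following quantitative form.

\begin{thm} \label{thm:extend}
For every positive integer $r$ and every $\varepsilon > 0$ there exists $C$ with the following property. Let $d$ be a positive integer, let $\delta > 0$ satisfy $\varepsilon \le (\frac{\delta}{2})^{2r}$, and let $G$ be an $n$-vertex $(\varepsilon^2,\delta)$-dense $r$-partite graph with parts $(V_i)_{i \in [r]}$. Let $H$ be a $d$-degenerate $r$-partite graph with parts $(W_i)_{i \in [r]}$, where $|W_i| \le (1-\varepsilon)|V_i|$ for all $i$, and with bandwidth at most
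\[
  2^{-C (d \log n)^{1 - 1/(2r)}} \min_{i \in [r]} |V_i|.
\]
Then there is an embedding $f$ of $H$ into $G$ with $f(W_i) \subseteq V_i$ for all $i$.
\end{thm}

For fixed $d$ and parts of equal size, this bound is $n^{1-o(1)}$, so Theorem~\ref{thm:main} follows. Theorem~\ref{thm:extend} also implies Lee's quantitative version \cite[Theorem 4.4]{Lee15}, which has an additional factor of $(\log\log n)^{1/(2r)}$ in the exponent.

As far as we know, the proof in \cite{Lee15} is the only earlier one. We keep its overall plan, which is to embed $H$ block by block into overlapping common neighborhoods while tracking `heavy' copies of $K_r$. Most of the work in \cite{Lee15} goes into moving from one common neighborhood to the next. This takes $r$ nested rounds of dependent random choice, each with a dyadic decomposition and a first moment estimate that controls several potential functions at once. We replace that construction by two independent estimates for a uniformly random tuple of vertices, each proved in a few lines. The first (Lemma~\ref{lem:typical}) adapts the way bad cliques are counted in \cite[Lemma 2.2]{DrSu} and \cite[Lemma 2.1]{ChLi}. The second (Lemma~\ref{lem:rich}) is the main new step, and allows the embedding to continue until $G$ is almost full.

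\medskip

Section~\ref{sec:outline} describes the strategy and prepares the graph $H$. Theorem~\ref{thm:extend} is proved in Section~\ref{sec:embedding}, and Section~\ref{sec:remarks} contains some remarks.

\medskip

\noindent \textbf{Notation}.
We write $[r] = \{1, \ldots, r\}$, and logarithms are to base $2$. For a set $X$ of vertices of $G$, we write $N(X)$ for the set of vertices adjacent to every vertex of $X$; in particular $N(\emptyset) = V(G)$. We also write $X_i = X \cap V_i$. Tuples may have repeated entries, and in unions and inclusions a tuple stands for the set of its entries. Random objects are chosen uniformly and independently.

\section{Outline of the Proof} \label{sec:outline}

It is convenient to add to $G$ all edges and loops inside each part $V_i$. This is harmless, since we map the independent set $W_i$ into $V_i$ and so never use the new edges. We adopt this convention from now on, and call $X$ a \emph{clique} if $X \subseteq N(X)$. Note that $N(X) \cap V_i$ depends only on $X \setminus V_i$.

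We cut $H$ into small blocks $B_1, B_2, \ldots$ and look for cliques $T^{(0)}, T^{(1)}, \ldots$ in $G$, each with $s$ vertices in every part. The block $B_{t+1}$ will be embedded greedily into $N(T \cup T')$, where $T = T^{(t)}$ and $T' = T^{(t+1)}$. When a vertex of $B_{t+1}$ is embedded, its earlier neighbors all have their images in $N(T)$. So we only need the following property.
\begin{quote}
($*$) For each $i$, any $4d$ vertices of $N(T)$ have many unused common neighbors in $N(T \cup T') \cap V_i$.
\end{quote}
The cliques are obtained from two observations.
\begin{itemize}
  \setlength{\itemsep}{1pt} \setlength{\parskip}{0pt}
  \setlength{\parsep}{0pt}
  \item[1.] If $T \cup T'$ is a clique and $T$ is unused, then the set of common neighbors in ($*$) contains $T_i$ but does not depend on $T_i$. If this set is small, there are few choices for $T_i$. Hence very few such pairs $(T,T')$ violate ($*$).
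  \item[2.] There is a class of `rich' cliques in which every member $T$ has many possible successors $T'$ that are again rich, even after a block has been removed from $G$. The lower bound on their number does not decay as the embedding proceeds.
\end{itemize}
The proportion in the first observation is much smaller than the square of the proportion in the second, so we can walk through the rich cliques without ever violating ($*$).

To define the blocks we need an ordering of $H$ that respects both degeneracy and bandwidth. The next lemma takes the place of \cite[Lemma 2.1]{Lee15}. The levels in its proof are those of \cite[Lemma 3.1]{Lee17}.

\begin{lem} \label{lem:order}
Let $H$ be a $d$-degenerate graph with at most $n$ vertices and bandwidth at most $\beta$, where $n \ge 2$ and $\beta \ge 1$. Then $V(H)$ can be ordered, and cut into consecutive (possibly empty) blocks $B_1, B_2, \ldots$ of size at most $6\beta\log n$, so that every vertex has at most $4d$ earlier neighbors and every edge lies inside a block or joins two consecutive blocks.
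\end{lem}
\begin{proof}
Let $L_0 = V(H)$, and let $L_{j+1}$ consist of the vertices of degree more than $4d$ in $H[L_j]$. As $H[L_j]$ has at most $d|L_j|$ edges, $|L_{j+1}| \le |L_j|/2$. So the level $\ell(v) = \max\{j : v \in L_j\}$ is at most $\log n$, and $v$ has at most $4d$ neighbors of level at least $\ell(v)$.

Let $\sigma$ be a numbering that witnesses the bandwidth, and order the vertices by increasing value of
\[
  \kappa(v) = \sigma(v) - 2\beta\ell(v),
\]
breaking ties arbitrarily. A neighbor $u$ of $v$ with $\ell(u) < \ell(v)$ has $\kappa(u) - \kappa(v) \ge -\beta + 2\beta > 0$. Hence $v$ has at most $4d$ earlier neighbors.

The values of $\kappa$ at the ends of an edge differ by at most $3\beta\log n$. Cut the real line into half-open intervals of this length, and let the blocks be the preimages under $\kappa$ of consecutive intervals. On each block the values of $\sigma$ lie in an interval of length $5\beta\log n$, which gives the bound on its size.
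\end{proof}

\section{The embedding} \label{sec:embedding}

Fix $G$ and $H$ as in Theorem~\ref{thm:extend}. Let $V = V(G)$ and $n_0 = \min_i |V_i|$, and let $\beta$ be the bandwidth of $H$. We may assume that $H$ has an edge, so that $r \ge 2$, $\beta \ge 1$, $\varepsilon < 1$, and $\delta \le 1$. Define
\begin{gather*}
  b = 6\beta\log n, \qquad s = \big\lceil (d\log n)^{1/(2r)} \big\rceil, \qquad c = \varepsilon^{2r}, \\
  k = s^r \lceil \log(4/c) \rceil, \qquad p = 2^{-k}, \qquad q = p^k.
\end{gather*}
Thus $p \le (c/4)^{s^r}$. All that we need from the bound on $\beta$ is
\begin{equation} \label{eq:parameters}
  b \le \varepsilon^2 n_0 \qquad \text{and} \qquad r n^{4d} \left(\frac{3b}{n_0}\right)^s < \frac{q^2}{4}.
\end{equation}
To check this, note that $(s/2)^{2r} \le d \log n \le s^{2r}$. Hence
\[
  \frac{3b}{n_0} \le 18 s^{2r} 2^{-C(s/2)^{2r-1}}, \qquad n^{4d} \le 2^{4s^{2r}}, \qquad q = 2^{-\lceil \log(4/c)\rceil^2 s^{2r}},
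\]
and \eqref{eq:parameters} holds once $C$ is large in terms of $r$ and $\varepsilon$. (For Theorem~\ref{thm:main} alone one can take the constant $s = \lceil 5d/\varepsilon' \rceil$, and then \eqref{eq:parameters} is immediate for large $n$.)

A \emph{transversal} is an element of $V_1 \times \cdots \times V_r$, and the \emph{density} of a family of transversals is its size divided by $\prod_i |V_i|$. A \emph{frame} is a tuple $T = (T_1, \ldots, T_r)$ with $T_i \in V_i^s$ for all $i$. In the definitions below, $U \subseteq V$ should be thought of as the set of unused vertices.

A pair of frames $(T,T')$ is \emph{$U$-bad} if $T \cup T'$ is a clique, $T \subseteq U$, and there are $i \in [r]$ and $Q \in N(T)^{4d}$ with
\[
  |N(Q \cup T \cup T') \cap U_i| < 3b.
\]
A frame $T$ is \emph{$U$-typical} if, for a random frame $T'$, the pair $(T,T')$ is $U$-bad with probability less than $q/2$. This notion plays the role of the potentials in \cite{Lee15}, which go back to \cite{FoSu09}.

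\begin{lem} \label{lem:typical}
For every $U \subseteq V$, the probability that a random frame is not $U$-typical is less than $q/2$.
\end{lem}
\begin{proof}
Let $T$ and $T'$ be random frames, and fix $i \in [r]$ and $Q \in V^{4d}$. Reveal $T'$ and all $T_j$ with $j \ne i$. This determines the set $Z = N(Q \cup T \cup T') \cap U_i$. If $i$ and $Q$ witness that $(T,T')$ is $U$-bad, then $|Z| < 3b$ and $T_i \subseteq Z$, which happens with probability at most $(3b/n_0)^s$. By the union bound and \eqref{eq:parameters}, the pair $(T,T')$ is $U$-bad with probability less than $q^2/4$. Now apply Markov's inequality.
\end{proof}

Call $U$ \emph{large} if $|U_i| \ge \varepsilon|V_i|$ for all $i$. A transversal $K$ is \emph{$U$-heavy} if it is a clique contained in $U$ and
\[
  |N(K) \cap U_i| \ge \delta^{r-1}\varepsilon|V_i| \qquad \text{for all } i \in [r].
\]
A set of vertices $T$ is \emph{$U$-rich} if the $U$-heavy transversals contained in $N(T)$ have density at least $p$. The point of the next lemma is that richness is passed on with no loss in $p$.

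\begin{lem} \label{lem:rich}
The empty set is $V$-rich. Moreover, suppose that $U' \subseteq U$ are large sets with $|U \setminus U'| \le b$, and that $T$ is $U$-rich. Then with probability at least $q$, a random frame is a $U'$-rich clique contained in $U \cap N(T)$.
\end{lem}

We postpone its proof to the subsection below, and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Take the ordering and the blocks given by Lemma~\ref{lem:order}, and set $B_t = \emptyset$ for $t \le 0$. We define $f$ one block at a time, always mapping $W_i$ into $V_i$. Let $U^{(t)} = V \setminus f(\bigcup_{j \le t} B_j)$. These sets are large because $|W_i| \le (1-\varepsilon)|V_i|$. Along with $f|_{B_t}$ we choose a frame $T^{(t)}$, for $t = 0, 1, \ldots$, such that
\begin{itemize}
  \setlength{\itemsep}{1pt} \setlength{\parskip}{0pt}
  \setlength{\parsep}{0pt}
  \item[(i)] $T^{(t)}$ is a $U^{(t-1)}$-rich clique contained in $U^{(t-2)}$,
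  \item[(ii)] $T^{(t)}$ is $U^{(t-2)}$-typical, and
  \item[(iii)] $f(B_t) \subseteq N(T^{(t)})$.
\end{itemize}
The frames only guide the embedding, and their vertices are not counted as used. A suitable $T^{(0)}$ exists by Lemma~\ref{lem:rich} (with $T = \emptyset$ and $U = U' = V$) and Lemma~\ref{lem:typical}.

Suppose that step $t$ is complete, write $T = T^{(t)}$, and let $T'$ be a random frame. By (i) and Lemma~\ref{lem:rich}, with probability at least $q$ the frame $T'$ is a $U^{(t)}$-rich clique contained in $U^{(t-1)} \cap N(T)$. By Lemma~\ref{lem:typical}, it fails to be $U^{(t-1)}$-typical with probability less than $q/2$. By (ii), the pair $(T,T')$ is $U^{(t-2)}$-bad with probability less than $q/2$. So we can fix $T^{(t+1)} = T'$ for which the first event holds and the other two do not. This gives (i) and (ii) for $t+1$. Also, $T \cup T'$ is a clique and $T \subseteq U^{(t-2)}$, so the fact that the pair is not bad means that
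\begin{equation} \label{eq:common}
  \big|N(Q \cup T \cup T') \cap U^{(t-2)}_i\big| \ge 3b \qquad \text{for all } i \in [r] \text{ and } Q \in N(T)^{4d}.
\end{equation}

We now embed the vertices of $B_{t+1}$, in order, into $N(T \cup T')$. Suppose that $v \in W_i$ is the next vertex. It has at most $4d$ earlier neighbors. They lie in $B_t \cup B_{t+1}$, so their images lie in $N(T)$, by (iii) and by construction. List these images in a tuple $Q \in N(T)^{4d}$, filling any remaining places with a vertex of $T \subseteq N(T)$. The only used vertices of $U^{(t-2)}$ are images of vertices in $B_{t-1} \cup B_t \cup (B_{t+1} \setminus \{v\})$, and there are fewer than $3b$ of them. So the set in \eqref{eq:common} contains an unused vertex, which we take as $f(v)$. This extends the embedding to $B_{t+1}$ and gives (iii) for $t+1$. After the last block, $f$ is an embedding of $H$.
\end{proof}

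\subsection{Proof of Lemma~\ref{lem:rich}}

We use two standard counting arguments. The first is a variant of \cite[Lemma 4.6]{Lee15}.

\begin{lem} \label{lem:counting}
Let $U$ be large, and let $X \subseteq U$ satisfy $|X_i| \ge (\delta^{r-1}\varepsilon - \varepsilon^2)|V_i|$ for all $i$. Then the $U$-heavy transversals contained in $X$ have density at least $c$.
\end{lem}
\begin{proof}
We choose $x_1, \ldots, x_r$ in turn. Before $x_j$ is chosen, the \emph{current sets} are the intersections of the $2r$ sets $X_i$ and $U_i$ with $N(\{x_1, \ldots, x_{j-1}\})$. We take $x_j$ from the current set of $X_j$, and require it to be adjacent to at least a $\delta$-fraction of each of the $2r-2$ current sets outside $V_j$. Each set shrinks at most $r-1$ times, so the current sets in $V_i$ always have size at least
\[
  \delta^{r-1}|X_i| \ge (\delta^{2r}\varepsilon - \varepsilon^2)|V_i| \ge (4^r - 1)\varepsilon^2|V_i| \ge 2r\varepsilon^2|V_i|.
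\]
Since $G$ is $(\varepsilon^2,\delta)$-dense, each of the $2r-2$ requirements excludes fewer than $\varepsilon^2|V_j|$ vertices. This leaves at least $\varepsilon^2|V_j|$ choices for $x_j$. Every outcome $K$ is a clique in $X$ with $|N(K) \cap U_i| \ge \delta^{r-1}|U_i|$ for all $i$, and hence is $U$-heavy.
\end{proof}

The second is the convexity argument of Erd\H{o}s \cite{Erdos} for complete partite hypergraphs.

\begin{lem} \label{lem:box}
If $\mathcal{A}$ is a family of transversals of density $\alpha$, then a random frame $T$ satisfies $T_1 \times \cdots \times T_r \subseteq \mathcal{A}$ with probability at least $\alpha^{s^r}$.
\end{lem}
\begin{proof}
Let $(x_1, \ldots, x_r)$ be a random transversal, and let $E_j$ be the event that $T_1 \times \cdots \times T_j \times \{x_{j+1}\} \times \cdots \times \{x_r\} \subseteq \mathcal{A}$. Let $Y$ be the conditional probability of $E_{j-1}$ given $T_1, \ldots, T_{j-1}, x_{j+1}, \ldots, x_r$. Then $\BFP(E_j) = \BBE[Y^s] \ge \BBE[Y]^s = \BFP(E_{j-1})^s$. Since $\BFP(E_0) = \alpha$, the lemma follows.
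\end{proof}

It remains to combine them by one application of dependent random choice (see \cite{FoSu11}). We sample $k$ transversals and look for a frame adjacent to all of them. Frames that are not rich are unlikely to pass this test.

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
The first assertion is Lemma~\ref{lem:counting} with $X = U = V$, since $c \ge p$.

For the second, let $K^{(1)}, \ldots, K^{(k)}$ be random transversals. Let $\mathcal{A}$ be the family of those $U$-heavy transversals $K \subseteq N(T)$ for which every $K^{(j)}$ is $U'$-heavy and contained in $N(K)$. Fix a $U$-heavy $K \subseteq N(T)$. As $|U \setminus U'| \le b \le \varepsilon^2 n_0$, Lemma~\ref{lem:counting} applies to the large set $U'$ and $X = N(K) \cap U'$, and shows that $\BFP(K \in \mathcal{A}) \ge c^k$. Since $T$ is $U$-rich, the density $\alpha$ of $\mathcal{A}$ satisfies $\BBE[\alpha] \ge pc^k = (c/2)^k$.

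Let $T'$ be a random frame, and let $E$ be the event that $T'_1 \times \cdots \times T'_r \subseteq \mathcal{A}$. By Lemma~\ref{lem:box}, convexity, and $p \le (c/4)^{s^r}$,
\[
  \BFP(E) \ge \BBE\big[\alpha^{s^r}\big] \ge \left(\frac{c}{2}\right)^{ks^r} \ge 2^{ks^r} p^k \ge 2q.
\]
If $E$ holds, then $T'$ is a clique contained in $U \cap N(T)$, and every $K^{(j)}$ is $U'$-heavy and contained in $N(T')$. For a fixed frame $T'$ that is not $U'$-rich, the latter event has probability less than $p^k = q$. Therefore, with probability at least $2q - q = q$, the event $E$ holds and $T'$ is $U'$-rich.
\end{proof}

\section{Remarks} \label{sec:remarks}

Lee observed in \cite[Section 6]{Lee15} that his construction amounts to drawing a complete $r$-partite graph from a certain distribution, and suggested that a simple description of this distribution might shorten the proof. The argument above shows that one can use the uniform distribution instead, conditioned on being a rich clique in the appropriate set.

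The exponent $1 - \frac{1}{2r}$ in Theorem~\ref{thm:extend} comes from balancing $n^{4d}$ against $q = 2^{-\Theta(s^{2r})}$ in \eqref{eq:parameters}. For $r = 2$, a separate argument in \cite[Theorem 3.3]{Lee15} gives the better exponent $\frac{1}{2}$, which we do not recover. Nor have we treated the applications to minimum degree conditions and Ramsey numbers in \cite{Lee15}, which rely on variants of the embedding procedure rather than on Theorem~\ref{thm:main} itself.

\end{document}
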